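\documentclass[a4paper,reqno,12pt]{amsart}
\usepackage{amsmath,amssymb}

\newcommand{\NN}{\mathbb{N}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Mloc}[1]{M_{\mathrm{loc}}(#1)}
\newcommand{\mloc}{\Mloc{A}}
\newcommand{\calB}{\mathcal{B}}
\newcommand{\calP}{\mathcal{P}}
\newcommand{\Cst}{\textsl{C*}}
\newcommand{\AWst}{\textsl{AW*}}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\theoremstyle{remark}
\newtheorem{definition}[lemma]{\bf Definition}
\newtheorem{remarks}[lemma]{Remarks}
\newtheorem{question}[lemma]{Question}

\begin{document}

\title{Borel Functions and the\\ Second Local Multiplier Algebra}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
An elementary proof is given of the theorem of Ara and Mathieu that, for suitable
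Stonean spaces $X$, the local multiplier algebra of $A=C(X)\otimes B(H)$ is strictly
smaller than $\Mloc{\mloc}=I(A)$. The proof uses operator-valued Borel functions modulo
meagre sets and does not need $X$ to be Stonean. It also identifies the compact
spaces $X$ for which this phenomenon occurs.
\end{abstract}

\maketitle

\section{Introduction}\label{sect:intro}

The local multiplier algebra $\mloc$ of a \Cst-algebra $A$ is the direct limit of the
multiplier algebras of the closed essential ideals of~$A$; the standard reference
is~\cite{AM03}. The construction can be repeated, and by a theorem of Frank and
Paulsen~\cite{FP} all the resulting algebras lie in the injective envelope~$I(A)$.
Pedersen's question~\cite{Ped} whether the first repetition already gives nothing new
was answered in the negative by Ara and Mathieu~\cite{AM06}, by means of an antiliminal
\textsl{AF}-algebra.

The same authors then found an example of type~I. Let $X$ be a Stonean space in which
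every disjoint family of non-empty clopen sets is countable, and which has a decreasing
sequence of dense open subsets whose intersection has empty interior. Let $H$ be a
separable infinite-dimensional Hilbert space and put $A=C(X)\otimes B(H)$. They prove in
\cite[Theorem~6.13]{AM08} that $\mloc$ is a proper subalgebra of $I(A)$, having shown
beforehand that $I(A)=\Mloc{\mloc}$, and they obtain the type~I example as
\cite[Corollary~6.14]{AM08}. Their proof rests on Hamana's description of $I(A)$
\cite{Ham82}, on Kaplansky's theory of \AWst-modules, and on a construction with
semicontinuous functions.

The algebra $C[0,1]\otimes K(H)$ was treated independently by Argerami, Farenick and
Massey~\cite{AFM09}. Later, Ara and Mathieu gave a more direct argument for a large class
of separable \Cst-algebras \cite[Section~3]{AM11}. It works with an ideal introduced by
Somerset~\cite{Som}, a supremum formed in $I(A)$, and strict convergence over the bounded
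central closure. That argument does not cover the Stonean case, since it requires open
sets whose closures are not open.

In this paper we give one short proof for both kinds of space. We place $\mloc$ inside the
algebra $D$ of bounded $B(H)$-valued Borel functions on $X$ modulo meagre sets, where all
operations are pointwise. The functions with compact values visibly form an essential
ideal of~$D$. As $K(H)$ is separable, they are uniform limits of step functions and so
belong to~$\mloc$. Hence every element of $D$ is a local multiplier of $\mloc$
(Proposition~\ref{prop:sandwich}). In Section~\ref{sect:example} we write down a matrix of
characteristic functions which is not in $\mloc$, and the result follows
(Theorem~\ref{thm:main} and Corollary~\ref{cor:type-one}). No \AWst-theory and no
knowledge of the structure of $I(A)$ is needed for this.

Section~\ref{sect:inj} is a supplement. There we recover the equality $\Mloc{\mloc}=I(A)$
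and show that our condition on $X$ is also necessary (Theorem~\ref{thm:criterion}).

The overall plan, to exhibit an essential ideal of $\mloc$ with too many multipliers, is
that of \cite{AM08} and~\cite{AM11}, and Borel functions modulo meagre sets go back to
Dixmier~\cite{Dix}. The simplification comes from choosing $D$ as the ambient algebra and
from the choice of the element. Further debts are recorded in Remarks~\ref{rem:credit}.

\section{Local Multipliers as Borel Functions}\label{sect:borel}

Throughout, $X$ is a non-empty compact Hausdorff space, $H$ is a Hilbert space with
orthonormal basis $\{\xi_n\mid n\in\NN\}$, and $A=C(X)\otimes B(H)=C(X,B(H))$. We write $K$
for $K(H)$ and $p_n$ for the projection onto the span of $\xi_1,\dots,\xi_n$. Operators are
identified with constant functions. An open set is \emph{regular\/} if it is the interior
of its closure; the regular open sets form a base of~$X$.

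The phrase \emph{almost everywhere\/} (a.e.) means ``outside a meagre set''. By Baire's
theorem, no non-empty open subset of $X$ is meagre. Thus, if a continuous real function on
an open set is at most $c$ a.e., it is at most $c$ on the whole of that set.

We shall use the following standard facts.
\begin{enumerate}
\item[(i)] If $J$ is a closed essential ideal of a \Cst-algebra $C$, then, canonically,
$C\subseteq M(J)\subseteq\Mloc{C}=\Mloc{J}$ \cite[Section~2.3]{AM03}.
\item[(ii)] For a locally compact Hausdorff space $U$, the multiplier algebra of $C_0(U,K)$
is the algebra $C_b(U,B(H)_\beta)$ of bounded strong*-continuous functions from $U$ to
$B(H)$ \cite[Section~3]{APT}.
\item[(iii)] The inclusion $A\subseteq I(A)$ extends to inclusions of \Cst-algebras
$\mloc\subseteq\Mloc{\mloc}\subseteq I(A)$ \cite[Corollary~4.3 and Theorem~4.6]{FP}.
\item[(iv)] Every Borel subset of $X$ differs from some regular open set by a meagre set
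\cite[Section~8]{Kec}.
\end{enumerate}

The algebra $C(X,K)$ is an essential ideal of~$A$. Each closed ideal $I$ of $C(X,K)$ is
generated by $p_1Ip_1$, an ideal of $C(X)p_1$, and so equals $C_0(U,K)$ for an open
set~$U$. It is essential precisely when $U$ is dense. Therefore (i) and (ii) give the
familiar formula
\begin{equation}\label{eq:mloc}
\mloc=\varinjlim\,C_b(U,B(H)_\beta),
\end{equation}
where $U$ runs through the dense open subsets of $X$ and the connecting maps are the
restrictions.

Let $\calB$ be the set of bounded functions $f\colon X\to B(H)$ all of whose matrix entries
$f_{ij}(t)=(f(t)\xi_j\mid\xi_i)$ are Borel functions of~$t$. Since
$(fg)_{ij}=\sum_k f_{ik}g_{kj}$ pointwise, $\calB$ is a \Cst-algebra under the pointwise
operations and the supremum norm. For $f\in\calB$, the function
$t\mapsto\|f(t)\|=\sup_n\|p_nf(t)p_n\|$ is Borel.

\begin{definition}
We denote by $D$ the quotient of $\calB$ by the closed ideal of those functions which
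vanish a.e. We use the same letter for a function and for its class, and $\|f\|$ stands
for the norm in $D$, that is, the least $c$ such that $\|f(t)\|\leq c$ a.e.
\end{definition}

For $U$ dense and open, extension by zero defines a *-homomorphism
$C_b(U,B(H)_\beta)\to D$. It is injective, because a strongly continuous function on $U$
which vanishes a.e.\ is zero. These maps are compatible with the restrictions, so by
\eqref{eq:mloc} we may regard $\mloc$ as the closure in $D$ of the union of the algebras
$C_b(U,B(H)_\beta)$.

\begin{definition}
A \emph{partition\/} of $X$ is a sequence $\calP=(V_k)_{k\in\NN}$ of mutually disjoint,
possibly empty, regular open sets whose union is dense. Its \emph{boundary\/} is the
nowhere dense set $\partial\calP=X\setminus\bigcup_kV_k$. A \emph{step function\/} is a
bounded function $X\to B(H)$ which is constant on each member of a partition and zero on
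its boundary.
\end{definition}

A step function is locally constant on a dense open set and hence belongs to~$\mloc$.

\begin{lemma}\label{lem:step}
Suppose that\/ $f\in\calB$ takes its values in\/~$K$. For each\/ $\eps>0$ there is a step
function\/ $s$ such that\/ $\|f-s\|\leq\eps$.
\end{lemma}

\begin{proof}
As $K$ is separable, there is a dense sequence $(c_k)$ in $f(X)$. Let $E_k$ be the set of
those $t$ for which $k$ is the first index with $\|f(t)-c_k\|<\eps$. These Borel sets are
disjoint and cover~$X$. By~(iv), each $E_k$ differs from a regular open set $V_k$ by a
meagre set. For $j\ne k$, the set $V_j\cap V_k$ is open and meagre, hence empty. The
complement of $\bigcup_kV_k$ is meagre, so this union is dense. Thus $(V_k)$ is a
partition, and the step function with value $c_k$ on $V_k$ is within $\eps$ of $f$ a.e.
\end{proof}

\begin{proposition}\label{prop:sandwich}
We have\/ $\mloc\subseteq D\subseteq\Mloc{\mloc}$, and the composite inclusion is the
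canonical one.
\end{proposition}

\begin{proof}
The $K$-valued functions form a closed ideal of $\calB$; let $J$ be its image in~$D$. This
closed ideal of $D$ is essential, for if $fp_n=0$ a.e.\ for every $n$, then $f=0$ a.e.
By Lemma~\ref{lem:step}, $J\subseteq\mloc\subseteq D$. So $J$ is a closed essential ideal
of $\mloc$ as well, and (i) gives $D\subseteq M(J)\subseteq\Mloc{\mloc}$.
\end{proof}

\section{The Example}\label{sect:example}

It remains to find an element of $D$ outside $\mloc$. We start from a sequence of
partitions and let the $n$th column of a matrix jump along the boundary of the $n$th
partition.

\begin{proposition}\label{prop:jump}
Let\/ $\calP_n=(V_{n,k})_{k\in\NN}$, $n\in\NN$, be partitions of\/ $X$ such that\/
$\bigcup_n\partial\calP_n$ is not nowhere dense. Then the formula
\[
v(t)\,\xi_n=
\begin{cases}
\xi_{2^n3^k}&\text{if }\,t\in V_{n,k},\\
0&\text{if }\,t\in\partial\calP_n
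\end{cases}
\]
defines an element\/ $v\in D$ whose distance from\/ $\mloc$ is at least\/ $1/\sqrt2$.
\end{proposition}

\begin{proof}
The numbers $2^n3^k$ are distinct, so each $v(t)$ is a partial isometry. The matrix entries
of $v$ are characteristic functions of open sets. Hence $v\in\calB$.

Take a dense open set $U$ and $g\in C_b(U,B(H)_\beta)$, and put $\delta=\|v-g\|$. For all
$n$ and $k$, the inequality
\begin{equation}\label{eq:close}
\|\xi_{2^n3^k}-g(t)\xi_n\|\leq\delta\qquad(t\in U\cap V_{n,k})
\end{equation}
holds a.e.\ on the open set $U\cap V_{n,k}$ and thus, by continuity, everywhere on it.

Since $X\setminus U$ is nowhere dense, there are $n\in\NN$ and
$t_0\in U\cap\partial\calP_n$. Given $\eps>0$, choose an open neighbourhood $W\subseteq U$
of $t_0$ such that $\|g(s)\xi_n-g(t)\xi_n\|<\eps$ for all $s,t\in W$. As the union of
$\calP_n$ is dense, $W$ meets some~$V_{n,k}$. If it met no other member of $\calP_n$, then
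$W\subseteq\overline{V_{n,k}}$, and regularity would give $t_0\in V_{n,k}$, which is false.
So $W$ also meets some $V_{n,j}$ with $j\ne k$. Applying \eqref{eq:close} at a point of
$W\cap V_{n,j}$ and at a point of $W\cap V_{n,k}$, we obtain
\[
\sqrt2=\|\xi_{2^n3^j}-\xi_{2^n3^k}\|\leq2\delta+\eps.
\]
Hence $\delta\geq1/\sqrt2$. The functions $g$ considered are dense in $\mloc$, so the claim
follows.
\end{proof}

Recall that $X$ satisfies the \emph{countable chain condition\/} if every disjoint family
of non-empty open subsets is countable.

\begin{theorem}\label{thm:main}
Let\/ $X$ be a compact Hausdorff space which satisfies the countable chain condition and
has a meagre subset that is not nowhere dense. Let\/ $H$ be a separable
infinite-dimensional Hilbert space and\/ $A=C(X,B(H))$. Then
\[
\mloc\subsetneq\Mloc{\mloc}\subseteq I(A).
\]
\end{theorem}

\begin{proof}
Let $(R_n)$ be a sequence of closed nowhere dense sets whose union is not nowhere dense.
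For each $n$, take a maximal disjoint family of non-empty regular open sets contained in
$X\setminus R_n$. This family is countable by hypothesis, and its union is dense by
maximality. It therefore gives a partition $\calP_n$ with $R_n\subseteq\partial\calP_n$.
By Proposition~\ref{prop:jump}, $\mloc\ne D$. Now apply Proposition~\ref{prop:sandwich}
and~(iii).
\end{proof}

This contains \cite[Theorem~6.13]{AM08}. Indeed, the clopen sets form a base of a Stonean
space, so the countability assumption made there is the countable chain condition. Also,
if the $U_n$ are dense and open and $\bigcap_nU_n$ has empty interior, then
$X\setminus\bigcap_nU_n$ is meagre and dense.

\begin{corollary}\label{cor:type-one}
There is a unital type~{\rm I} \Cst-algebra\/ $C$ with\/ $\Mloc{C}\ne\Mloc{\Mloc{C}}$.
It can be chosen to be separable or, alternatively, to have a centre with Stonean spectrum.
\end{corollary}

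\begin{proof}
Let $X$ be as in Theorem~\ref{thm:main}. The unital type~I algebra $C=C(X,K+\CC1)$ has
centre $C(X)$ and contains $C(X,K)$ as an essential ideal. Thus $\Mloc{C}=\mloc$ by~(i),
and the theorem applies. For a separable example take $X=[0,1]$, in which the rationals
are meagre and dense.

For a Stonean example, let $X$ be the Stone space of the complete Boolean algebra of
regular open subsets of $[0,1]$. It inherits the countable chain condition from $[0,1]$.
The canonical continuous map $\pi\colon X\to[0,1]$ sends the clopen set corresponding to a
regular open set $O$ onto~$\overline O$; see~\cite{Gle}. Hence no fibre of $\pi$ contains a
non-empty clopen set, while each such set meets the fibre over some rational. So
$\pi^{-1}(\mathbb Q)$ is meagre and dense.
\end{proof}

\begin{remarks}\label{rem:credit}
1.\ The ideal $J$ plays the part of the algebra of compact module operators in
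\cite[Proposition~6.11]{AM08} and of Somerset's ideal $K_A$ in
\cite[Proposition~3.1]{AM11}. Lemma~\ref{lem:step} is the classical approximation of a
separably valued measurable function by countably valued ones, and it replaces the
patching arguments in those papers.

\smallskip\noindent
2.\ The idea of spoiling the $n$th column on the $n$th nowhere dense set comes from the
proof of \cite[Theorem~6.13]{AM08}, which in turn refines an argument of
Hamana~\cite{Ham82}. Jumps across the boundary of an open set are used, for a diagonal
element, in \cite[Theorem~3.3]{AM11}. They correspond to partitions with two members, such
as $\{[0,r),(r,1]\}$ for $X=[0,1]$. In a Stonean space every finite partition has empty
boundary. This is why we allow infinite partitions and give each column infinitely many
orthonormal values.
\end{remarks}

\section{The Injective Envelope}\label{sect:inj}

In this section $X$ is again an arbitrary compact Hausdorff space. The injectivity of
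$\Mloc{\mloc}$ was proved in \cite[Section~6]{AM08} for Stonean $X$ and in
\cite[Corollary~6.8]{AFM11} in general. In our setting it reduces to the commutative case
by applying a projection entrywise, a device familiar from Hamana's work on tensor
products~\cite{Ham82}.

We need two classical results. The algebra $Z$ of bounded complex Borel functions on $X$
modulo meagre sets is injective \cite{Dix},~\cite{HP}. Moreover, no proper injective
operator subsystem of $I(A)$ contains~$A$~\cite{Ham79}.

\begin{proposition}\label{prop:inj}
We have\/ $D=\Mloc{\mloc}=I(A)$.
\end{proposition}

\begin{proof}
By Proposition~\ref{prop:sandwich} and~(iii), it suffices to show that $D$ is injective.
Represent $Z$ faithfully and unitally on a Hilbert space $L$, and let $\Phi$ be a unital
completely positive projection from $B(L)$ onto~$Z$. Let $S$ be the operator system of all
$T\in B(L\otimes H)$ whose matrix entries $T_{ij}\in B(L)$ lie in~$Z$. An infinite matrix
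is bounded exactly when its finite corners are uniformly bounded. Hence
$(T_{ij})\mapsto(\Phi(T_{ij}))$ is a unital completely positive projection from
$B(L\otimes H)$ onto $S$, and $S$ is injective.

Taking entries identifies the \Cst-algebra $p_nDp_n$ with $M_n(Z)$. Since countable unions
of meagre sets are meagre, $\|f\|=\sup_n\|p_nfp_n\|$ for $f\in D$, and likewise for matrices
over~$D$. So $f\mapsto(f_{ij})$ is a unital complete isometry from $D$ into~$S$. To see that
it is onto, take $T\in S$ and choose Borel representatives of its entries. Outside a meagre
Borel set, all finite corners of the resulting scalar matrix have norm at most~$\|T\|$.
Replacing the entries by zero on that set, we get an element of $\calB$ which is mapped
to~$T$.
\end{proof}

We can now see that the hypothesis of Proposition~\ref{prop:jump} describes the only
obstruction. For Stonean spaces, the implication (d)${}\Rightarrow{}$(a) below is
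\cite[Corollary~6.7]{AM08}.

\begin{theorem}\label{thm:criterion}
For a compact Hausdorff space\/ $X$ and\/ $A=C(X,B(H))$, the following conditions are
equivalent:
\begin{enumerate}
\item[{\rm(a)}] $\mloc=I(A)$;
\item[{\rm(b)}] $\mloc=\Mloc{\mloc}$;
\item[{\rm(c)}] $\bigcup_n\partial\calP_n$ is nowhere dense for every sequence\/
$(\calP_n)$ of partitions of\/~$X$.
\end{enumerate}
They are implied by, and under the countable chain condition equivalent to,
\begin{enumerate}
\item[{\rm(d)}] every meagre subset of\/ $X$ is nowhere dense.
\end{enumerate}
\end{theorem}

\begin{proof}
By Proposition~\ref{prop:inj}, each of (a) and (b) says that $\mloc=D$, and this implies
(c) by Proposition~\ref{prop:jump}. Clearly (d) implies~(c). Under the countable chain
condition, (b) implies (d) by Theorem~\ref{thm:main}.

Finally, assume (c) and let $f\in\calB$ be self-adjoint. By Lemma~\ref{lem:step} there are
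step functions $s_{n,m}$ with $\|fp_n-s_{n,m}\|\leq1/m$. By~(c), they are all continuous on
one dense open set~$U$. The estimate $\|s_{n,m}(t)-s_{n,l}(t)\|\leq1/m+1/l$ holds a.e., and
hence throughout~$U$. Therefore, as $m\to\infty$, the vectors $s_{n,m}(t)\xi_n$ converge
uniformly on $U$ to a continuous function $\eta_n(t)$, which equals $f(t)\xi_n$ a.e. For
every finitely supported sequence $(\lambda_n)$ of scalars and all $i,j$, the relations
\[
\Bigl\|\sum_n\lambda_n\eta_n(t)\Bigr\|\leq\|f\|\,\Bigl\|\sum_n\lambda_n\xi_n\Bigr\|,
\qquad(\eta_j(t)\mid\xi_i)=(\xi_j\mid\eta_i(t))
\]
hold a.e., and hence throughout~$U$. So $g(t)\xi_n=\eta_n(t)$ defines a bounded, strongly
continuous function on $U$ with self-adjoint values. Thus $g\in C_b(U,B(H)_\beta)$ and
$f=g$ a.e. It follows that $D=\mloc$.
\end{proof}

\section{An Open Question}\label{sect:question}

The separability of $H$ is used both in the construction of $D$ and in
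Lemma~\ref{lem:step}, so our method leaves the following undecided.

\begin{question}
\textit{Let\/ $H$ be a Hilbert space of uncountable dimension\/ $\kappa$. Does the
equivalence of\/ {\rm(a)}, {\rm(b)} and\/ {\rm(c)} in Theorem~\ref{thm:criterion} persist
if\/ {\rm(c)} is required for families of\/ $\kappa$ partitions with at most\/ $\kappa$
members each?}
\end{question}

\end{document}
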